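\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ebar}{\overline E}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Rb}{R^\square_{\rhobar}}
\newcommand{\Rg}{R^\square_{\rhobar}[\frac1p]}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\lct}{\on{lct}}
\newcommand{\md}{\on{mod}}

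\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\title{The Singularities of $G$-Valued Galois Deformation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singularities of the generic fiber of the lifting ring of a mod $p$ representation of an $\ell$-adic Galois group, where $\ell\neq p$. For a connected reductive group $G$, these generic fibers are all seminormal exactly when the simple factors of $G$ have type $A_n$, $B_2$ or $B_3$, and they are all semi-log canonical exactly when the factors have type $A_1,\dots,A_4$ or $B_2$. For every $G$ we bound the log canonical threshold in terms of the complexity of Vogan varieties, and deduce estimates for the number of lifts modulo $p^m$.
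\end{abstract}

\maketitle

\section{Introduction}

Two automorphic Galois representations that are congruent modulo $p$ give, at each prime $\ell\neq p$, two points of the same local deformation ring. A change of level at $\ell$ corresponds to a change of irreducible component, so the local geometry behind level raising and level lowering is the way in which the components meet. For $\GL_2$ the picture is familiar. In the generic fiber, the unramified and Steinberg components cross transversally, along the locus where the ratio of the Frobenius eigenvalues is the size of the residue field.

We determine how much of this picture survives for other groups. Fix primes $\ell\neq p$, a finite extension $K/\QQ_\ell$ with absolute Galois group $\Gamma_K$ and residue field of order $q$, and a finite extension $E/\QQ_p$ with integers $\cO_E$ and residue field $k$. Let $G$ be a smooth affine $\cO_E$-group whose generic fiber is reductive, possibly disconnected, and put $\g=\Lie G_{\Ebar}$. Let $\Rb$ be the universal lifting ring of a continuous homomorphism
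\[
\rhobar\colon\Gamma_K\to G(k).
\]
Booher and Patrikis \cite{BP} showed that $\Rg$ is generically regular and equidimensional of dimension $\dim\g$. It is also known to be a reduced local complete intersection. For such a ring there are two standard ways of asking that the components meet mildly. It is \emph{seminormal} if its only singularities in codimension one are nodes. A stronger condition, which constrains every codimension, is that it be \emph{semi-log canonical}, or equivalently \emph{Du Bois}. Our first result says which groups have these properties.

\begin{thm}\label{main}
\begin{enumerate}
\item If $G_E$ is connected and every simple factor of $\g$ has type $A_n$, $B_2$ or $B_3$, then $\Rg$ is seminormal for every $\rhobar$.
\item If every simple factor of $\g$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$, then $\Rg$ is semi-log canonical for every $\rhobar$.
\item Both lists are exact, for every $K$ and $p$. Suppose that $G$ is reductive over $\cO_E$ with connected fibers, and that $\g$ has a simple factor outside one of the lists. Then, after enlarging $E$, the corresponding conclusion fails for some unramified $\rhobar$.
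\end{enumerate}
\end{thm}

Thus the generic fibers for $\GL_n$ are seminormal for every $n$, but they are all semi-log canonical only for $n\leq5$. The positive statements imply that various scheme-theoretic intersections of components are reduced (Corollary~\ref{cor:reduced}).

Behind the second list is an estimate that holds for every group. At a closed point $x$ of $\Spec\Rg$, let $\delta_x\geq0$ be the codimension minus the log canonical threshold, computed in any smooth ambient space (see \S\ref{sec:models}). It vanishes exactly at the semi-log canonical points. Let $(r,N)$ be the Weil-Deligne representation at $x$, let $\Phi$ be the image under $r$ of a geometric Frobenius, and let $s$ be the semisimple part of $\Phi$. The \emph{Vogan variety} \cite{Vog}
\[
V_x=\{v\in\g^{r(I_K)}:\Ad(s)v=q^{-1}v\}
\]
is a representation of the connected centralizer $H_x$ of $r(I_K)$ and $s$. Its \emph{complexity} $c_x$ is the codimension of a general orbit of a Borel subgroup of $H_x$, and it is \emph{spherical} if $c_x=0$. Let $h$ be the largest Coxeter number of a simple factor of $\g$, with $h=2$ if $\g$ is abelian.

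\begin{thm}\label{thm:complexity}
We have $\delta_x\leq c_x$ at every closed point $x$. If $N=0$ and $\Phi$ is semisimple, then
\[
\frac{c_x}{h-1}\leq\delta_x\leq c_x.
\]
In particular, such a point is semi-log canonical if and only if its Vogan variety is spherical.
\end{thm}

These invariants of the generic fiber control the number of representations modulo high powers of $p$. For a finite extension $E'/E$ with uniformizer $\varpi$ and residue field of order $Q$, let $a_m(E')$ be the number of continuous lifts of $\rhobar$ to $G(\cO_{E'}/\varpi^m)$.

\begin{thm}\label{thm:count}
Suppose $\Rg\neq0$. The maximum $\delta(\rhobar)$ of the $\delta_x$ exists. For every $E'$ containing a suitable finite extension of $E$, there is a constant $\kappa>0$ such that
\[
\kappa^{-1}Q^{m(\dim\g+\delta(\rhobar))}\leq a_m(E')\leq\kappa m^\kappa Q^{m(\dim\g+\delta(\rhobar))}\qquad(m\geq1).
\]
For $G=\GL_n$ we always have $\delta(\rhobar)\leq n^2/4$. If $n\leq5$ then $\delta(\rhobar)=0$, while if $n\geq6$ there is an unramified $\rhobar$ with $\delta(\rhobar)\geq(1+\lfloor n/8\rfloor^2)/3$.
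\end{thm}

The study of these generic fibers begins with Kisin \cite{Kis08}, who treated $\GL_n$ for $\ell=p$, and Gee \cite{Gee}, who adapted the argument to $\ell\neq p$. General groups were handled in \cite{BP} and by Bellovin and Gee \cite{BG}. For reductive $G$ the integral rings are flat, reduced complete intersections; see \cite{Sho18} for $\GL_n$ and \cite{DHKM,FS,Zhu} in general. Finer results have mostly concerned small rank or single components. Shotton computed the rings for $\GL_2$ \cite{Sho16}, Funck studied the smoothness of unipotent components \cite{Fun}, and Funck and Shotton proved that the Steinberg component for $\GL_3$ is Cohen-Macaulay \cite{FuS}. We know of no earlier treatment of the properties in Theorem~\ref{main} for general $G$.

\begin{remark}
We do not compute $\delta_x$ when it is positive. Theorem~\ref{thm:complexity} determines it at semisimple points only up to the factor $h-1$, and Theorem~\ref{thm:count} determines its largest value for $\GL_n$ only up to an absolute constant. Our results are also purely local.
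\end{remark}

As in \cite{BP}, the proofs first pass to Weil-Deligne representations. Near any point, their moduli space looks like the scheme of commuting pairs in degrees $0$ and $1$ of a graded Lie algebra. Descriptions of this kind are well known; compare \cite{BCHN,BMK}. The new work, in \S\ref{sec:sing}, is the analysis of these schemes. In codimension one we reduce to a maximal Levi subalgebra and compute with $\fsl_2$-triples. For the log canonical threshold we use Musta\c{t}\u{a}'s formula in terms of jet schemes \cite{Mus}, which has been applied in a similar way to moment maps \cite{HSS}. It turns the problem into one of counting the parameters for orbits of $H_x(\Ebar[t]/t^m)$ on $V_x\otimes\Ebar[t]/t^m$. Luna and Vust \cite{LV} classified the orbits of arcs in a spherical variety, and their countability characterizes sphericity \cite{GN}. We prove quantitative versions of these two facts for arbitrary complexity, using the local structure theorem of \cite{BLV} in the form given by Knop \cite{Kno}. The passage from thresholds to point counts in \S\ref{sec:def} is Igusa's method \cite{Igu}; see \cite{AA} for the analogous link between point counts and rational singularities.

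\section{Weil-Deligne Representations and Their Local Models}\label{sec:models}

In this section and the next, schemes are of finite type over $\Ebar$, which is abstractly isomorphic to $\mathbf C$, and we write $G$ for $G_{\Ebar}$. The jet scheme $J_mY$ parametrizes the $\Ebar[t]/t^{m+1}$-points of $Y$.

\begin{defn}
Let $y$ be a closed point of a reduced local complete intersection $Y$. Embed a neighborhood of $y$ in a smooth variety $A$, with codimension $e\geq1$, and put $\delta_y(Y)=e-\lct_y(A,Y)$.
\end{defn}

We use the following facts about such a scheme $Y$.
\begin{enumerate}
\item[(a)] The number $\delta_y(Y)$ is non-negative and upper semicontinuous in $y$, and it depends only on $\widehat\cO_{Y,y}$. If $Y$ is equidimensional, then \cite{Mus}
\[
\max_y\delta_y(Y)=\sup_{m\geq0}\frac{\dim J_mY}{m+1}-\dim Y.
\]
\item[(b)] By inversion of adjunction \cite{dFD}, $\delta_y(Y)=0$ if and only if $Y$ is semi-log canonical at $y$. This holds if and only if $Y$ is Du Bois at $y$ \cite{Doh,KSS}.
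\item[(c)] Since $Y$ is Gorenstein, it is seminormal if and only if it is regular or has a node at each point of codimension one. The seminormal locus is open. For excellent rings, seminormality ascends and descends along faithfully flat regular maps \cite{GT}.
\end{enumerate}
Call two pointed schemes \emph{smoothly equivalent} if their completed local rings become isomorphic after adjoining finitely many formal variables to each. This relation preserves being a reduced local complete intersection, being seminormal, and the number $\delta$.

Fix a geometric Frobenius $\phi$ and a finite Galois extension $L/K$ with inertia group $I_{L/K}$. Following \cite[\S2]{BP}, let $X$ be the scheme of triples $(\Phi,N,\tau)$, where $\Phi\in G$, $N\in\g$, and $\tau\colon I_{L/K}\to G$ is a homomorphism, subject to
\[
\Ad(\tau(\gamma))N=N,\qquad\Ad(\Phi)N=q^{-1}N,\qquad\Phi\tau(\gamma)\Phi^{-1}=\tau(\phi\gamma\phi^{-1})\qquad(\gamma\in I_{L/K}).
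\]
We will compare $X$ with the following schemes.

\begin{defn}
A \emph{graded reductive Lie algebra} is a reductive Lie algebra with a grading $\fl=\bigoplus_{i\in\ZZ}\fl_i$ for which the center lies in $\fl_0$. Its \emph{local model} is
\[
Z(\fl)=\{(y,v)\in\fl_0\times\fl_1:[y,v]=0\}.
\]
\end{defn}

The grading is given by the eigenvalues of $\ad\xi$ for a unique $\xi\in[\fl,\fl]$. We write $H$ for the centralizer of $\xi$ in the adjoint group of $\fl$, which is connected and reductive. We put $V=\fl_1$ and let $c(V)$ be its complexity under $H$. The scheme $Z(\fl)$ is the product of the center of $\fl$ with the local models of the simple factors. It is a cone, so $\delta$ attains its maximum at the origin, and it is seminormal if and only if it is seminormal at the origin.

\begin{prop}\label{prop:model}
Let $D=(\Phi,N,\tau)\in X(\Ebar)$, with Jordan decomposition $\Phi=su$. Let $\fl_i$ be the $q^{-i}$-eigenspace of $\Ad s$ on $\g^\tau$. Then $\fl=\bigoplus\fl_i$ is a graded reductive Lie algebra, and $\fl=\g^\Delta$ for a reductive subgroup $\Delta\subset G$. Moreover, $(X,D)$ is smoothly equivalent to $(Z(\fl),(\log u,N))$.
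\end{prop}

\begin{proof}
Put $G_\tau=Z_G(\tau)^\circ$. A power of $\Phi$ centralizes $\tau$, hence so does a power of $u$. As $u$ is unipotent, it lies in $G_\tau$, and therefore $s$ normalizes the image of $\tau$. Let $S$ be the Zariski closure of $s^\ZZ$, and let $S'$ be the common kernel of the characters $\chi$ of $S$ with $\chi(s)\in q^\ZZ$. Then $\fl=\g^\Delta$ for $\Delta=\tau(I_{L/K})S'$, so $\fl$ is the Lie algebra of a reductive subgroup of $G$. Its center is graded and consists of semisimple elements. The elements of $\fl_i$ for $i\neq0$ are nilpotent, so the center lies in $\fl_0$.

The scheme $\Hom(I_{L/K},G)$ is smooth with open $G$-orbits, since $I_{L/K}$ has no higher cohomology in characteristic zero. We may therefore fix $\tau$. Near $D$, what remains is
\[
\{(\Phi',v)\in sG_\tau\times\g^\tau:q\Ad(\Phi')v=v\}.
\]
The group $G_0=Z_{G_\tau}(s)^\circ$ contains $u$ and has Lie algebra $\fl_0$. The map $G_\tau\times G_0\to sG_\tau$ sending $(g,g_0)$ to $gsg_0g^{-1}$ is smooth at $(1,u)$, because $\fl_0$ is the generalized $1$-eigenspace of $\Ad\Phi$ on $\g^\tau$. Pulling back along this map and conjugating $v$ by $g^{-1}$, we obtain the product of $G_\tau$ with
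\[
\{(g_0,v)\in G_0\times\g^\tau:(q\Ad(sg_0)-1)v=0\}.
\]
For $g_0$ near $u$, the operator $q\Ad(sg_0)-1$ is invertible on every eigenspace of $\Ad s$ other than $\fl_1$. On $\fl_1$ it equals $\Ad(g_0)-1$. Finally, the exponential identifies the formal neighborhood of $\log u$ in $\fl_0$ with that of $u$ in $G_0$, and there $\exp(\ad y)-1$ is the product of $\ad y$ and an invertible operator.
\end{proof}

\begin{lem}\label{lem:factors}
Under the hypothesis of part (1) or (2) of Theorem~\ref{main}, the simple factors of $\fl=\g^\Delta$ belong to the same list as those of $\g$.
\end{lem}

\begin{proof}
The list in (2) consists of the simple Lie algebras that embed in $\fsl_5$, so it is closed under passing to simple subalgebras. In case (1), $\Delta$ acts on each simple factor of $\g$ by inner automorphisms, and we treat the factors separately. Type $B_2$ has just been covered. The commutant of a reductive subgroup of $\GL_n$ is a product of matrix algebras, which settles type $A$. A proper simple subalgebra of $\so_7$ has type $A$, $B_2$ or $G_2$. A subalgebra of type $G_2$ acts irreducibly on the standard representation, so if $\Delta$ fixes it then $\Delta$ fixes all of $\so_7$.
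\end{proof}

Our theorems will follow from the next result, which occupies \S\ref{sec:sing}.

\begin{thm}\label{thm:local}
Let $\fl$ be a graded reductive Lie algebra, and let $h\geq2$ bound the Coxeter numbers of its simple factors. Then $Z(\fl)$ is a reduced complete intersection, and the following hold.
\begin{enumerate}
\item If all simple factors of $\fl$ have type $A_n$, $B_2$ or $B_3$, then $Z(\fl)$ is seminormal. Each of $C_3$, $D_4$ and $G_2$ has a grading whose local model is not seminormal.
\item We have $c(V)/(h-1)\leq\delta_0(Z(\fl))\leq c(V)$.
\item If all simple factors of $\fl$ have type $A_1,\dots,A_4$ or $B_2$, then $c(V)=0$. Each of $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$ has a grading with $c(V)>0$.
\end{enumerate}
\end{thm}

\section{Singularities of the Local Models}\label{sec:sing}

The center contributes only a smooth factor, so we assume that $\fl$ is semisimple. Then $\Lie H=\fl_0$. Write $Z=Z(\fl)$. The group $H$ has finitely many orbits on $V$ \cite{Vin76}. The part $Z_O$ of $Z$ lying over an orbit $O$ is a vector bundle whose fiber at $N$ is the centralizer $\fl_0^N$, so $\dim Z_O=\dim\fl_0$. Since $Z$ is cut out by $\dim V$ equations, it is a complete intersection, and its components are the closures of the $Z_O$.

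Given $N\in V$, choose an $\fsl_2$-triple $(N,\eta,N^-)$ with $\eta\in\fl_0$ and $N^-\in\fl_{-1}$, taking the zero triple if $N=0$. The element
\[
\nu=\xi-\eta/2\in\fl_0^N
\]
is semisimple and commutes with the triple. Write $S_j$ for the irreducible $\fsl_2$-module of dimension $j+1$.

\begin{lem}\label{lem:normal}
Let $O$ be the orbit of $N$.
\begin{enumerate}
\item The codimension of $O$ in $V$ is the sum, over $j\geq0$, of the multiplicity of $S_j$ in the $(j/2+1)$-eigenspace of $\ad\nu$.
\item The scheme $Z$ is smooth at $(\nu,N)$. Consequently $Z$ is reduced.
\item If $O$ has codimension at most one, then $Z$ is seminormal at every point of $Z_O$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $V\cap\ker(\ad N^-)$ is a complement to $[\fl_0,N]$ in $V$. It is spanned by the lowest weight vectors, of weights $-j$, on which $\nu$ acts by $j/2+1$. This gives (1). The Jacobian of the equations at $(y,N)$ is $(y',v')\mapsto[y',N]+[y,v']$. For $y=\nu$ it is surjective, since $j/2+1\neq0$. A generically reduced complete intersection is reduced, so (2) follows.

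If $O$ is open, then $Z$ is smooth along $Z_O$. Otherwise let $w$ span the complement above. Using the action of $H$, we may restrict $Z$ to the formal slice $N+aw$. The cokernel of
\[
\fl_0[[a]]\to V[[a]],\qquad y\mapsto[y,N+aw],
\]
is non-zero and generated by $w$. It is killed by $a$, because $[\nu,N+aw]$ is a non-zero multiple of $aw$. After a change of bases over $\Ebar[[a]]$, the equations therefore read $ay_1=y_2=\dots=y_{\dim V}=0$. This scheme is everywhere smooth or nodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
For the first assertion we use induction on $\dim\fl$. By (c), a product of seminormal local complete intersections is seminormal, so we may take $\fl$ simple. It is enough to consider points of codimension one. We separate the points $(y,N)$ of $Z$ according to whether $y$ is nilpotent.

\textbf{Case 1}: Suppose the semisimple part $y_s$ is non-zero. Its centralizer $\m$ is a proper graded Levi subalgebra containing $y$ and $N$, and the simple factors of $\m$ are again in our list. The conjugation map $H\times\m_0\to\fl_0$ is smooth at $(1,y)$, and elements of $\m_0$ near $y$ act invertibly on $\fl_1/\m_1$. As in Proposition~\ref{prop:model}, it follows that $H\times Z(\m)\to Z$ is smooth at $(1,(y,N))$. By induction, $Z$ is seminormal at $(y,N)$.

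\textbf{Case 2}: The locus where $y$ is nilpotent meets $Z_O$ in codimension equal to the rank of the stabilizer $H^N$. So we need only treat orbits for which this rank is at most one. By Lemma~\ref{lem:normal}(3), it suffices to show that such an orbit has codimension at most one.

If $\nu=0$, the orbit is open by Lemma~\ref{lem:normal}(1). Suppose $\nu\neq0$, and let $\m$ be the centralizer of $\nu$. The centralizer of the triple in $\m$ commutes with $\xi$, so it lies in $\fl_0^N$. It is reductive of rank at most one and has $\nu$ in its center, so it equals $\Ebar\nu$. Hence $\m$ is a maximal proper Levi subalgebra, and $N$ is distinguished in $\m$. The simple factors of $\m$ have type $A$ or $B_2$, so $N$ is regular in $\m$.

Write the sum of the positive eigenspaces of $\ad\nu$ as $\n_1\oplus\n_2$, graded by the coefficient of the simple root not in $\m$. Then $\nu$ acts on $\n_i$ by $ia$ for some $a>0$. By Lemma~\ref{lem:normal}(1), the codimension of the orbit is the number of summands $S_j\subset\n_i$ with $(j+2)/(2i)=a$. In type $A$ we have $\n_2=0$ and $\n_1=S_b\otimes S_{b'}$, which is multiplicity-free. The remaining possibilities are these:
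\[
\begin{array}{c|c|c|c|c}
\fl&\m&\n_1&\n_2&(j+2)/(2i)\\\hline
\so_5&\gl_1\times\so_3&S_2&0&2\\
\so_5&\gl_2&S_1&S_0&3/2,\ 1/2\\
\so_7&\gl_1\times\so_5&S_4&0&3\\
\so_7&\gl_2\times\so_3&S_3\oplus S_1&S_0&5/2,\ 3/2,\ 1/2\\
\so_7&\gl_3&S_2&S_2&2,\ 1
\end{array}
\]
No number is repeated within a row, so the codimension is at most one. This proves the first assertion.

For the second, give degree $0$ to one simple root and degree $1$ to the others. The root of degree $0$ is the trivalent node of $D_4$, the middle node of $C_3$, or the short simple root of $G_2$. Then
\[
\fl_0=\fsl_2\oplus\Ebar^{\,e},\qquad V=S_{d_1}\oplus\dots\oplus S_{d_e},\qquad(d_i)=(1,1,1),\ (1,2),\ (3)
\]
respectively, and the center of $\fl_0$ scales the summands independently. The open subset of $Z$ on which every component of $v$ is non-zero is thus a $\mathbf G_m^e$-torsor over the scheme that parametrizes an element $y\in\fsl_2$ together with a $y$-stable line in each $S_{d_i}$.

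Near a non-zero nilpotent $y$, we may, up to smooth equivalence, restrict to the slice $y=\left(\begin{smallmatrix}0&1\\b&0\end{smallmatrix}\right)$. This element acts on $S_d\otimes\Ebar[b]$ with a cyclic vector, so its scheme of stable lines is the zero scheme of its characteristic polynomial. For $d=1,2,3$ these polynomials are $a^2-b$, $a(a^2-4b)$ and $(a^2-b)(a^2-9b)$. Hence $Z$ has a point smoothly equivalent to the origin of the curve
\[
D_4:\ a_1^2=a_2^2=a_3^2,\qquad C_3:\ a_2(a_2^2-4a_1^2)=0,\qquad G_2:\ (a^2-b)(a^2-9b)=0.
\]
These are four concurrent lines in space, three concurrent lines in a plane, and a tacnode. By (c), none is seminormal.
\end{proof}

We turn to the log canonical threshold. If an algebraic group $\mathcal G$ acts on a reduced scheme $Y$, let $Y^{(e)}$ be the union of the orbits of dimension $e$. The \emph{modality} of the action is
\[
\md(\mathcal G,Y)=\max_e\,(\dim Y^{(e)}-e).
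\]
It cannot increase on passing to a stable locally closed subset. For a Borel subgroup $B\subset H$, Vinberg proved that $\md(B,V)=c(V)$ \cite{Vin86}.

The fiber of $J_mZ\to J_mV$ over $v$ is the Lie algebra of the stabilizer of $v$ in $J_mH$. Hence $\dim J_mZ=(m+1)\dim Z+\md(J_mH,J_mV)$, and (a) gives
\begin{equation}\label{eq:delta}
\delta_0(Z)=\sup_{m\geq0}\frac{\md(J_mH,J_mV)}{m+1}.
\end{equation}
Put $\fo=\Ebar[[t]]$ and $F=\Ebar((t))$. The upper bound comes from the following decomposition of the set of arcs.

\begin{lem}\label{lem:arcs}
Let $H$ be any connected reductive group, with Borel subgroup $B$, and let $Y$ be a reduced, locally closed, $H$-stable subscheme of a representation of $H$. There are countably many subvarieties $\Sigma_i\subset Y_F$, each of dimension at most $\md(B,Y)$, such that
\[
Y(F)=\bigcup_iH(\fo)\,\Sigma_i(F).
\]
\end{lem}

\begin{proof}
We use lexicographic induction on $(\dim H,\dim Y)$. We may assume that $Y$ is irreducible, and we may remove any proper closed $H$-stable subset from it.

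Suppose first that the derived group of $H$ acts trivially, so that a quotient torus $T$ acts faithfully. After shrinking, $Y\simeq T\times\Sigma$ with $\dim\Sigma\leq\md(B,Y)$. The map $H(\fo)\to T(\fo)$ is surjective and $T(F)/T(\fo)$ is countable. So countably many translates of $\Sigma_F$ suffice.

Otherwise there is a regular function $f$ on $Y$ such that the stabilizer of the line $\Ebar f$ is a proper parabolic subgroup $P=MU\supset B$. Let $\chi$ be the character by which $\Lie P$ acts on $f$, extended to $\h=\Lie H$ by zero on the opposite nilradical. On $Y_f=\{f\neq0\}$ define
\[
\psi\colon Y_f\to\mathcal A=\{\beta\in\h^*:\beta=\chi\text{ on }\Lie P\},\qquad\psi(y)(z)=\frac{(zf)(y)}{f(y)}.
\]
This map is $P$-equivariant. The stabilizer of $\chi$ in $H$ is $M$, so the orbit $U\chi$ has dimension $\dim U=\dim\mathcal A$. It is closed because $U$ is unipotent, and hence $u\mapsto u\chi$ is an isomorphism $U\to\mathcal A$. Therefore $Y_f\simeq U\times Y'$, where $Y'=\psi^{-1}(\chi)$ is $M$-stable, and $\md(B\cap M,Y')\leq\md(B,Y)$.

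Remove from $Y$ the common zero locus of the $H$-translates of $f$, and let $y\in Y(F)$. The translates span a finite-dimensional space, so we can choose $g\in H(\Ebar)$ for which the $t$-adic valuation of $f(gy)$ is finite and minimal. Each $zf$ lies in that span, so $\psi(gy)\in\mathcal A(\fo)=U(\fo)\chi$. Thus $y\in H(\fo)Y'(F)$, and we conclude by applying the induction hypothesis to $M$ and $Y'$.
\end{proof}

For the lower bound we exhibit a family of inequivalent jets.

\begin{lem}\label{lem:lower}
Let $\lambda$ be a cocharacter of $H$ whose weights on $V$ lie in $[0,m]$. Let $P\subset H$ be the parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces of $\lambda$, and let $c_P$ be the codimension of a general $P$-orbit in $V$. Then $\delta_0(Z)\geq c_P/(m+1)$.
\end{lem}

\begin{proof}
The map $v\mapsto\lambda(t)v$ embeds $V$ in $J_mV$. Suppose that the images of $v$ and $v'$ lie in the same $J_mH$-orbit. By the bound on the weights, there are $g\in H(\fo)$ and $v''\in v'+tV(\fo)$ with
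\begin{equation}\label{eq:conj}
g\lambda(t)v=\lambda(t)v''.
\end{equation}

Let $f_1$ and $f_2$ be non-zero polynomials on $V$ that are $P$-eigenvectors with the same character. They generate isomorphic irreducible $H$-modules. So there are an irreducible module $W$, a $P$-eigenvector $\beta\in W^*$, and $H$-equivariant polynomial maps $F_i\colon V\to W$ with $f_i=\beta\circ F_i$. The highest $\lambda$-weight space of $W^*$ is fixed by the unipotent radical of $P$, so it is the line spanned by $\beta$. Dually, the lowest $\lambda$-weight space of $W$ is a line, say of weight $e$, spanned by a vector $w$ with $\beta(w)=1$. Apply $F_i$ to \eqref{eq:conj} and compare coefficients of $t^e$:
\[
f_i(v)\,g(0)w=f_i(v')\,w\qquad(i=1,2).
\]
It follows that $f_1(v)f_2(v')=f_2(v)f_1(v')$.

By unique factorization, every $P$-invariant rational function on $V$ is such a ratio $f_1/f_2$. By Rosenlicht's theorem, these functions form a field of transcendence degree $c_P$. Hence there is a dense open $V'\subset V$ that meets each $J_mH$-orbit in codimension at least $c_P$. Shrink $V'$ so that the orbits meeting it all have the same dimension $d$. Then $J_mH\cdot V'$ has dimension at least $d+c_P$, so $\md(J_mH,J_mV)\geq c_P$. Now use \eqref{eq:delta}.
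\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2) and (3)]
Apply Lemma~\ref{lem:arcs} to $V$, and let $\Sigma_{i,m}$ be the image in $J_mV$ of $\overline\Sigma_i(F)\cap V(\fo)$. It is constructible by Greenberg's theorem \cite{Gre}. We bound its dimension as in \cite[Lemma 4.3]{DL}. The fiber of $\Sigma_{i,m}\to\Sigma_{i,m-1}$ through the image of an arc $v$ embeds in the special fiber of the flat closure of $t^{-m}(\overline\Sigma_i-v)$ in $V_\fo$; for $m=0$ the same applies to $\Sigma_{i,0}$ itself. These special fibers have dimension at most $c(V)$, so $\dim\Sigma_{i,m}\leq(m+1)c(V)$.

The countably many sets $J_mH\cdot\Sigma_{i,m}$ cover $J_mV$. Each meets $(J_mV)^{(e)}$ in a constructible set of dimension at most $e+(m+1)c(V)$. As $\Ebar$ is uncountable, the same bound holds for $(J_mV)^{(e)}$, and \eqref{eq:delta} gives $\delta_0(Z)\leq c(V)$.

Now choose a maximal torus and a Borel subgroup $\mathcal B$ of the adjoint group of $\fl$ for which $\xi$ is dominant. Let $\lambda$ be the cocharacter whose value on a root $\alpha$ is $\on{ht}(\alpha)-\alpha(\xi)$. It is regular in $H$, and its weights on $V$ lie in $[0,h-2]$. Lemma~\ref{lem:lower} gives $\delta_0(Z)\geq c(V)/(h-1)$, completing (2).

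In types $A_1,\dots,A_4$ and $B_2$, the group $\mathcal B$ has finitely many orbits on the Lie algebra of its unipotent radical, by a theorem of Kashin \cite{Kas}. It therefore has finitely many orbits on $\fl_{\geq1}/\fl_{\geq2}=V$, where it acts through a Borel subgroup $B$ of $H$. So $c(V)=0$.

For the last assertion it suffices to find gradings with $\dim V>\dim B$. For $\fsl_6$, grade the standard representation with consecutive pieces of dimensions $1,2,2,1$; the inequality is $8>7$. For $B_3$, give the middle node degree $1$ and the others degree $0$; it is $6>5$. For the gradings of $D_4$, $C_3$ and $G_2$ used above, it is $6>5$, $5>4$ and $4>3$.
\end{proof}

\section{Analysis of the Lifting Rings}\label{sec:def}

We return to the group $G$ over $\cO_E$. Let $x$ be a closed point of $\Spec\Rg$, with residue field $E_x\subset\Ebar$ and Galois representation $\rho_x$. Its Weil-Deligne representation is a point $D_x$ of $X$, for a suitable $L$. The completed local ring $R_x$ at $x$ pro-represents the continuous lifts of $\rho_x$ to artin local $E_x$-algebras $A$ with residue field $E_x$; see \cite[Proposition 2.3.5]{Kis09} and \cite[\S4]{BP}. Grothendieck's monodromy theorem matches these with the lifts of $D_x$. Here one uses that boundedness passes to lifts, and that the same $L$ works for all of them because the kernel of $G(A)\to G(E_x)$ is torsion-free. Hence
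\begin{equation}\label{eq:completion}
R_x\,\widehat\otimes_{E_x}\,\Ebar\simeq\widehat\cO_{X,D_x}.
\end{equation}
So $\delta_x=\delta_{D_x}(X)$, and $\Rg$ is seminormal or semi-log canonical at $x$ exactly when $X$ is so at $D_x$. For the graded algebra $\fl$ attached to $D_x$ by Proposition~\ref{prop:model}, we have $V=V_x$ and $\fl_0=\Lie H_x$, so $c(V)=c_x$.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Every nilpotent $v\in\g$ satisfies $(\ad v)^{2h-1}=0$. Applying this to a regular nilpotent of $\fl$ shows that $h$ bounds the Coxeter numbers of the simple factors of $\fl$. By Proposition~\ref{prop:model} we have $\delta_x\leq\delta_0(Z(\fl))$, with equality when $u=1$ and $N=0$. Now apply Theorem~\ref{thm:local}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (2) follow from Proposition~\ref{prop:model}, Lemma~\ref{lem:factors} and Theorem~\ref{thm:local}.

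For (3), enlarge $E$ so that $G$ has a split maximal torus $T$. We first find $s_0\in T(\Ebar)$ of finite order such that $\g^{s_0}$ has a simple factor $\mathfrak k$ of one of the bad types in Theorem~\ref{thm:local}. These are $C_3$, $D_4$ and $G_2$ for the first list, with $A_5$ and $B_3$ also allowed for the second. A simple type outside the list either contains a bad type as a subdiagram, or is $B_n$ with $n\geq4$. For a subdiagram, let $\alpha(s_0)=1$ on its simple roots, and let $\alpha(s_0)$ be a fixed root of unity of order greater than $h$ on the other simple roots. For $B_n$, take $s_0$ inducing the involution with fixed algebra $\so_8\times\so_{2n-7}$.

Give $\mathfrak k$ the grading from Theorem~\ref{thm:local}. Choose a cocharacter $\mu$ of $T$ and an integer $b\geq1$ such that $\mu/b$ induces this grading. Choose $\theta\in\Ebar$ with $\theta^b=q^{-1}$, and put $s=s_0\mu(\theta)$. Since $q$ is a $p$-adic unit, $s\in T(\cO_E)$ after enlarging $E$. Let $\rho$ be the unramified representation sending $\phi$ to $s$, and let $\rhobar$ be its reduction.

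The group generated by $\theta$ is torsion-free, so a root $\alpha$ with $\alpha(s)\in q^\ZZ$ satisfies $\alpha(s_0)=1$. The graded algebra attached to $\rho$ therefore satisfies $\mathfrak k\subset\fl\subset\g^{s_0}$. Thus $\mathfrak k$, with its chosen grading, is a simple factor of $\fl$, and $Z(\fl)$ is the product of $Z(\mathfrak k)$ with a generically smooth scheme. So the property in question fails somewhere on $Z(\fl)$, and hence at the origin. By Proposition~\ref{prop:model} it fails at $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We use the finite type model of \cite{DHKM}. Let $P'$ be the kernel of $\rhobar$ on wild inertia. It is a pro-$\ell$ group, so every lift of $\rhobar$ kills it. The tame quotient of $\Gamma_K$ is the profinite completion of $\ZZ[1/q]\rtimes\ZZ$. The preimage $W$ of this subgroup in $\Gamma_K/P'$ is finitely generated, and its profinite completion is $\Gamma_K/P'$. Hence $\mathcal X=\Hom(W,G)$ is an affine $\cO_E$-scheme of finite type whose completed local ring at $\rhobar$ is $\Rb$.

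Present $\mathcal X$ as the zero scheme of polynomials $f_i$ on $\mathbf A^d$, with $d>\dim\g$. The closed points $x$ of $\Spec\Rg$ are the closed points of $\mathcal X_E$ that specialize to $\rhobar$, and the completed local rings agree. So
\[
\lct_x(\mathbf A^d_E,\mathcal X_E)=d-\dim\g-\delta_x.
\]
These thresholds are positive and take finitely many values. Thus $\delta(\rhobar)$ exists, and the smallest threshold is $\gamma=d-\dim\g-\delta(\rhobar)$. Let $\Omega\subset\cO_{E'}^d$ be the residue disc of $\rhobar$, and normalize $|\varpi|=Q^{-1}$. Then
\[
a_m(E')=Q^{md}\on{vol}\{z\in\Omega:\max_i|f_i(z)|\leq Q^{-m}\}.
\]

Let $\pi$ be a log resolution of $(\mathbf A^d_E,\mathcal X_E)$. The compact $E'$-manifold $\pi^{-1}(\Omega)$ is covered by finitely many coordinate polydiscs. On each, up to constant factors, $\max_i|f_i\circ\pi|=\prod_j|z_j|^{\alpha_j}$ and the Jacobian of $\pi$ has absolute value $\prod_j|z_j|^{\beta_j-1}$. If $\alpha_j>0$, the center of the polydisc lies over a point $x$ as above, so $\beta_j\geq\gamma\alpha_j$. Up to a constant factor and a bounded shift of $m$, the polydisc contributes
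\[
\sum_{e\in\ZZ_{\geq0}^d,\ \sum\alpha_je_j\geq m}Q^{-\sum\beta_je_j}=O(m^dQ^{-\gamma m})
\]
to the volume. This gives the upper bound. For the lower bound, choose a divisor with $\beta/\alpha=\gamma$ and a closed point on it lying over one of the points $x$. If $E'$ contains the residue field of that point, a polydisc centered there contributes at least a constant times $Q^{-\gamma m}$.

Now let $G=\GL_n$. If $n\leq5$, then $\delta(\rhobar)=0$ by Theorem~\ref{main}. In general, let $n_a$ be the multiplicity of $a$ as an eigenvalue of $s$. The graph joining $a$ to $a/q$ is bipartite, so
\[
\delta_x\leq\dim V_x\leq\sum_an_an_{a/q}\leq n^2/4.
\]

For the lower bound, take the unramified representation in which $\phi$ acts by $q^{-i}$ on a summand $W_i$, and by $-1$ on a complement to the $W_i$. Then $V=\bigoplus\Hom(W_i,W_{i+1})$. If $b=\lfloor n/8\rfloor\geq1$, let the $W_i$ have dimensions $b,2b,2b,2b,b$. Let $\lambda$ act on them with the sets of weights $\{0\}$, $\{0,1\}$, $\{1,2\}$, $\{2,3\}$, $\{3\}$, each weight having multiplicity $b$. The weights of $\lambda$ on $V$ lie in $[0,2]$. We have $\dim V=12b^2$, while the image of $P$ in $\GL(V)$ has dimension $11b^2-1$. Lemma~\ref{lem:lower} gives $\delta_x\geq(b^2+1)/3$. For $n=6,7$, use dimensions $1,2,2,1$ and weights $\{0\}$, $\{0,1\}$, $\{1,2\}$, $\{2\}$. Then $c_P\geq8-7$, so $\delta_x\geq1/3$.
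\end{proof}

Finally we record what Theorem~\ref{main} says about intersections of components.

\begin{cor}\label{cor:reduced}
Let $Y_1$ and $Y_2$ be unions of irreducible components of $\Spec\Rg$, with their reduced structures.
\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{main}(1), if $Y_1\cup Y_2=\Spec\Rg$, then the scheme $Y_1\cap Y_2$ is reduced.
\item Under the hypothesis of Theorem~\ref{main}(2), $Y_1$ is always seminormal and $Y_1\cap Y_2$ is always reduced.
\end{enumerate}
\end{cor}

\begin{proof}
Let $A$ be a seminormal ring with radical ideals $I_1$ and $I_2$ such that $I_1\cap I_2=0$. If $f^2\in I_1+I_2$, then the element $(f,0)$ of the reduced ring $A/I_1\times A/I_2$ has its square and cube in $A$. By seminormality it lies in $A$, so $f\in I_1+I_2$. This proves (1), and it reduces (2) to its first assertion.

Under \eqref{eq:completion}, $Y_1$ becomes a union of formal branches of $X$ at $D_x$. On a suitable \'etale neighborhood $X'$ of $D_x$, these branches are irreducible components. Embed $X'$ in a smooth affine variety $A'$, with codimension $e$. The pair $(A',eX')$ is log canonical because $\delta=0$, and each component of $X'$ is a log canonical center, as one sees by blowing it up. Any union of log canonical centers of a log canonical pair is seminormal \cite{Amb}.
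\end{proof}

\begin{remark}
Among the representations counted by $a_m(E')$, only $O(Q^{m\dim\g})$ lift to $G(\cO_{E'})$, by \cite[Th\'eor\`eme 8]{Ser}. So when $\delta(\rhobar)>0$ and $E'$ is large, the liftable ones form an exponentially small proportion. For $\GL_6$ this happens for the reduction of $1\oplus\varepsilon^{\oplus2}\oplus(\varepsilon^2)^{\oplus2}\oplus\varepsilon^3$, where $\varepsilon$ is the cyclotomic character.
\end{remark}

\begin{remark}
Connectedness is needed in Theorem~\ref{main}(1). The $L$-group $\GL_6\rtimes\ZZ/2\ZZ$ of an unramified unitary group contains an element $s_0$ of finite order with fixed algebra $\mathfrak{sp}_6$. The construction in the proof of part (3), with $\mu$ valued in $\on{Sp}_6$, then gives a lifting ring whose generic fiber is not seminormal.
\end{remark}

\end{document}
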